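# Matching whole paths: a short proof of the main theorem on CTL with deadlock detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek, Luttik and Trčka proved that branching bisimilarity with explicit divergence is the coarsest congruence for interleaving contained in divergence sensitive branching bisimilarity. They also proved that it is the equivalence induced by next-free CTL or CTL\* with deadlock detection. We give a short, self-contained proof of both statements for arbitrary transition systems, using one elementary lemma. The main simplification is to colour states by the least congruence containing the relation and then interleave whole paths. This proves transitivity and congruence together.

## 1. Introduction

### Known results

Browne, Clarke and Grumberg [2] characterised the equivalence that next-free CTL\* induces on finite, deadlock-free Kripke structures. De Nicola and Vaandrager [3] allowed deadlocks and showed that its counterpart on labelled transition systems is divergence sensitive branching bisimilarity, written $\approx^\lambda$ here. This relation identifies deadlock with livelock.

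Van Glabbeek, Luttik and Trčka [5] observed that $\approx^\lambda$ is not a congruence for interleaving. Their main result concerns branching bisimilarity with explicit divergence [7], written $\approx^\Delta$, and has two halves.

- **A.** It is the coarsest congruence for interleaving contained in $\approx^\lambda$ [5, Theorems 5.2 and 5.4].
- **B.** It is the equivalence induced by the logics $\mathsf{CTL}^*_\infty$ and $\mathsf{CTL}_\infty$ [5, Theorems 6.2 and 7.1].

The proof in [5] is the simplest that I know of, and the survey [10] refers to it for the result. It rests on seven auxiliary results (2.5–2.7, 3.3 and 3.5–3.7). The central verification in its congruence proof is omitted as "straightforward, but notationally cumbersome".

There are two other routes to congruence. The rule formats of [4] are much more general, but need modal decomposition and a transformation of rule systems. Alternatively, one can use the relational characterisations of $\approx^\Delta$, after proving their agreement with the original definition as in [6].

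### What is new

The contribution is a simpler proof of the same theorem, from the same definitions. It uses no external result and assumes neither finiteness nor finite branching.

| Task | In [5] | Here |
|---|---|---|
| Transitivity | A separate theorem on joins of colourings | A by-product of congruence |
| Congruence | Two reductions to short traces, an omitted verification, and an induction on chains | One interleaving of two paths |
| Inclusion in $\approx^\lambda$ | A classification of complete traces | The Lemma in Section 3 |
| Coarsest congruence | Separate arguments for traces and divergences | One cut at the fresh action |
| Logic | Modifications to a divergence-blind theorem, using three lemmas | One induction and one path construction |

Several ingredients are borrowed. The fresh-action test and Observation 2 below come from [5]. That paper also remarks that divergence could be recorded by an extra bit on traces, and it interleaves *uncoloured* traces in its linear-time section. Our point is that, with the right colouring, this linear-time argument already proves the branching-time result.

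Passing to a congruence closure is familiar from [8]. The logical half uses distinguishing formulas as in [9, 2, 5], and path matching as in [1, §7.8].

## 2. Definitions and statement

### Systems and equivalences

A *labelled transition system* (LTS) consists of a set of states and a set of transitions, or *steps*, $s\xrightarrow{a}s'$. One action, $\tau$, is internal. A *deadlock* is a state without outgoing transitions. A path may be finite, possibly with no steps, or infinite. It is *maximal* if it is infinite or ends in a deadlock. Every path extends to a maximal one. Like [5], we use the axiom of choice freely.

A *colouring* $C$ is a function on states. We regard an equivalence relation as the colouring by its classes. A step $s\xrightarrow{a}s'$ is *inert* if $a=\tau$ and $C(s)=C(s')$. A path is inert if all its steps are.

The *trace* $C(\pi)$ of a path $\pi$ is the colour of its first state, followed by $a,C(s')$ for each non-inert step $s\xrightarrow{a}s'$, in order. The traces of a state are the traces of the paths from it. Its *complete* traces are those of maximal paths. Its *divergent* traces are the finite traces of infinite paths.

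- $C$ is *fully consistent* if states of equal colour have the same complete traces. We write $s\approx^\lambda t$ if $C(s)=C(t)$ for some fully consistent $C$.
- $C$ is *good* if states of equal colour have the same traces and the same divergent traces. (In [5] this is called consistent and divergence preserving.) We write $s\approx^\Delta t$ if $C(s)=C(t)$ for some good $C$.

A *Kripke structure* is an LTS with only $\tau$-steps, in which each state $s$ has a set $L(s)$ of atomic propositions as its label. Deadlocks are allowed. The same definitions apply, except that colourings must *respect labels*: $C(s)=C(t)$ implies $L(s)=L(t)$.

### The congruence theorem

A *merge* is a binary operation $\|$ on the states of an LTS such that the transitions of $p\|q$ are exactly
$$p\|q\xrightarrow{a}p'\|q\ \text{ for }p\xrightarrow{a}p',\qquad p\|q\xrightarrow{a}p\|q'\ \text{ for }q\xrightarrow{a}q'.$$
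A *congruence* is an equivalence for which the class of $p\|q$ depends only on the classes of $p$ and $q$.

A *semantic equivalence* assigns an equivalence to every LTS. It satisfies the *Fresh Atom Principle* (FAP) if enlarging an LTS does not change the equivalence on the old states. An enlargement may use new actions, and it leaves the outgoing transitions of old states unchanged.

**Theorem A.**

1. *On every LTS, $\approx^\Delta$ is an equivalence contained in $\approx^\lambda$, and it is a congruence for every merge.*
2. *In an LTS with a merge, let $a\ne\tau$ occur on no path from $s$ or $t$. Let $u$ have at least one outgoing transition, all labelled $a$. Then $s\|u\approx^\lambda t\|u$ implies $s\approx^\Delta t$.*
3. *Among semantic equivalences satisfying FAP, $\approx^\Delta$ is the coarsest congruence for merge contained in $\approx^\lambda$.*

FAP is also assumed in [5], in the footnote to Theorem 5.4. Some such convention is necessary. If $\tau$ is the only action, then $\approx^\lambda$ relates all states and so is a congruence, whereas $\approx^\Delta$ separates a deadlock from a $\tau$-loop.

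### The logical theorem

The state formulas $\varphi$ and path formulas $\psi$ of $\mathsf{CTL}^*_\infty$ are
$$\varphi::=p\mid\neg\varphi\mid\textstyle\bigwedge_{i\in I}\varphi_i\mid\exists\psi,\qquad \psi::=\varphi\mid\neg\psi\mid\bigwedge_{i\in I}\psi_i\mid\psi\,\mathsf U\,\psi\mid\infty .$$
Path formulas are evaluated on maximal paths of a Kripke structure. Write $\pi^i$ for the suffix of $\pi$ at position $i$. The Boolean connectives have their usual meaning, and:

- $s\models p$ iff $p\in L(s)$;
- $s\models\exists\psi$ iff some maximal path from $s$ satisfies $\psi$;
- $\pi\models\varphi$ iff the first state of $\pi$ satisfies $\varphi$;
- $\pi\models\psi\,\mathsf U\,\psi'$ iff there is a position $j$ with $\pi^j\models\psi'$ and $\pi^i\models\psi$ for all $i<j$;
- $\pi\models\infty$ iff $\pi$ is infinite.

Let $\top$ be the empty conjunction, $\mathsf G\psi=\neg(\top\,\mathsf U\,\neg\psi)$, and $\exists^\infty\psi=\exists(\infty\wedge\psi)$. The fragment $\mathsf{CTL}_\infty$ is built from atomic propositions by negation, conjunction, $\exists(\varphi\,\mathsf U\,\varphi')$ and $\exists^\infty\mathsf G\varphi$.

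**Theorem B.** *Consider a Kripke structure and an infinite cardinal $\kappa$ such that every state reaches fewer than $\kappa$ states. For states $s,t$, the following are equivalent:*

1. *$s\approx^\Delta t$;*
2. *$s$ and $t$ satisfy the same $\mathsf{CTL}^*_\infty$ state formulas;*
3. *$s$ and $t$ satisfy the same $\mathsf{CTL}_\infty$ formulas whose conjunctions have size less than $\kappa$.*

Such a $\kappa$ always exists. For finite structures, finite formulas suffice.

## 3. Matching paths

Two paths *match* under $C$ if they have the same trace and are both finite or both infinite. Write $s\asymp_C t$ if every path from either state matches some path from the other. For any colouring $C$, this is an equivalence relation.

**Observation 1.** *$C$ is good iff $C(s)=C(t)$ always implies $s\asymp_C t$.*

Indeed, the traces of the finite paths from a state are exactly its finite traces, since an infinite path with a finite trace can be truncated. The traces of its infinite paths are exactly its infinite and divergent traces.

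**Observation 2.** *Suppose $C(s)=C(t)$ always implies $E(s)=E(t)$. Then paths that match under $C$ match under $E$.*

Indeed, $E(\pi)$ is obtained from $C(\pi)$ by recolouring and deleting the steps that have become inert.

**Lemma.** *If $C$ is good and $C(s)=C(t)$, then every maximal path from $s$ matches a maximal path from $t$.*

*Proof.* Let $\pi$ be a maximal path from $s$, and let $\rho$ be a matching path from $t$. If they are infinite, we are done. Otherwise their last states $s'$ and $t'$ have the same colour, and $s'$ is a deadlock. Take any maximal path from $t'$. It matches a path from $s'$, so it is finite and inert. Append it to $\rho$. ∎

## 4. Proof of Theorem A

### Part 1

By the Lemma, good colourings are fully consistent. Hence ${\approx^\Delta}\subseteq{\approx^\lambda}$.

Let $E$ be the least congruence containing $\approx^\Delta$, that is, the intersection of all such congruences. We claim that

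> $\asymp_E$ is also a congruence containing $\approx^\Delta$.

Then $E\subseteq{\asymp_E}$ by minimality, which says that $E$ is good. Hence $E\subseteq{\approx^\Delta}$, and so $\approx^\Delta$ equals the congruence $E$.

The relation $\asymp_E$ is an equivalence, and it contains $\approx^\Delta$ by Observations 1 and 2. If there is no merge, read "equivalence" for "congruence" and the proof ends here.

Otherwise, let $p_1\asymp_E q_1$ and $p_2\asymp_E q_2$, and let $\pi$ be a path from $p_1\|p_2$. By the definition of a merge, we can write $\pi$ as an interleaving of paths $\pi_1$ from $p_1$ and $\pi_2$ from $p_2$. Choose paths $\rho_i$ from $q_i$ matching $\pi_i$ under $E$. Build a path $\rho$ from $q_1\|q_2$ as follows.

- Go through the non-inert steps of $\pi_1$ and $\pi_2$ in the order in which $\pi$ performs them. For each such step of $\pi_i$, advance $\rho_i$ up to and including its next non-inert step.
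- If the result is finite although $\pi$ is infinite, then some $\pi_i$ is infinite, and so is $\rho_i$. Run the rest of this $\rho_i$, which is inert.

Thus $\rho$ is finite iff $\pi$ is. Since $E$ is a congruence, the colour of $x\|y$ depends only on the colours of $x$ and $y$. So $\pi$ and $\rho$ start in the same colour, and inert component steps contribute nothing to their traces.

Their other steps correspond one to one, in order. Corresponding steps have the same action, and the same component colours before and after, so they contribute equally to the traces. Hence $\rho$ matches $\pi$. By symmetry, $p_1\|p_2\asymp_E q_1\|q_2$. ∎

### Part 2

Let $C$ be fully consistent with $C(s\|u)=C(t\|u)$. Put $D(p)=C(p\|u)$ for each $p$ reachable from $s$ or $t$, and give every other state a new colour of its own. A path $\pi$ from such a $p$ gives a path $\pi\|u$ from $p\|u$ in which $u$ stays idle. This path contains no $a$-step, and $C(\pi\|u)=D(\pi)$.

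Take a maximal path from $p\|u$ and cut it just before its first $a$-step, if it has one. What remains is $\pi\|u$ for some path $\pi$ from $p$. Since $a$ is enabled all along $\pi\|u$, the path $\pi$ is finite iff a cut was made. Every path $\pi$ from $p$ arises in this way. If $\pi$ is infinite, take $\pi\|u$ itself. If it is finite, continue $\pi\|u$ with an $a$-step and extend to a maximal path.

An $a$-step is never inert, so the cut can be made on traces. The complete $C$-traces of $p\|u$ therefore determine the $D$-traces of the finite paths from $p$, and those of the infinite paths. As $C$ is fully consistent, $D(p)=D(q)$ implies $p\asymp_D q$. So $D$ is good, and $D(s)=D(t)$. ∎

### Part 3

The relation $\approx^\Delta$ satisfies FAP. A good colouring of an enlargement restricts to a good colouring of the original. A good colouring of the original extends by giving each new state its own colour.

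Let $\sim$ satisfy FAP and be a congruence for merge contained in $\approx^\lambda$. Suppose $s\sim t$. Enlarge the LTS by a state $u$ with a single transition $u\xrightarrow{a}u$, where $a$ is a new action. Then add all formal terms built from the states with a new symbol $\|$, with the transitions prescribed for a merge.

In this enlargement $s\sim t$, so $s\|u\sim t\|u$, and hence $s\|u\approx^\lambda t\|u$. Part 2 gives $s\approx^\Delta t$ in the enlargement, and therefore in the original LTS. ∎

## 5. Proof of Theorem B

**1 ⇒ 2.** Let $C$ be good. We show by simultaneous induction on formulas that states of equal colour agree on state formulas, and that matching maximal paths agree on path formulas. The case $\exists\psi$ follows from the Lemma. All other cases except $\mathsf U$ are immediate from the definitions and the induction hypothesis.

Let $\pi$ and $\rho$ be matching maximal paths. Call the number of non-inert steps before a position its *level*. The same levels occur on both paths, and suffixes at equal levels match. Suppose position $j$ witnesses $\pi\models\psi\,\mathsf U\,\psi'$, and let $k$ be the first position of $\rho$ at the level of $j$. By induction, $\rho^k\models\psi'$. Each earlier position of $\rho$ has a smaller level, which is the level of some position $i<j$ of $\pi$. Its suffix therefore satisfies $\psi$. So $\rho\models\psi\,\mathsf U\,\psi'$.

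**2 ⇒ 3** is trivial.

**3 ⇒ 1.** Let $\equiv$ be agreement on the formulas in statement 3. This colouring respects labels, and we show that it is good. Let $s\equiv t$, and let $\pi=s_0s_1\cdots$ be a path from $s$.

For each position $i$ and each state $r\not\equiv s_i$ reachable from $t$, choose one of these formulas that is true in $s_i$ and false in $r$. This is possible because they are closed under negation. Let $\chi_i$ be the conjunction over all such $r$. It has fewer than $\kappa$ conjuncts. It holds in every state equivalent to $s_i$, and in no other state reachable from $t$.

We build a matching path from $t_0=t$. Having reached a state $t_i\equiv s_i$, proceed as follows.

- If $\pi$ ends at position $i$, stop.
- If $\pi^i$ is infinite and inert, then $s_i$, and hence $t_i$, satisfies $\exists^\infty\mathsf G\chi_i$. This gives an infinite inert path from $t_i$. Append it and stop.
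- Otherwise $s_i$, and hence $t_i$, satisfies $\exists(\chi_i\,\mathsf U\,\chi_{i+1})$. This gives a finite path from $t_i$ to some $t_{i+1}\equiv s_{i+1}$, all of whose earlier states are equivalent to $s_i$. It has the same trace as the step from $s_i$ to $s_{i+1}$. Append it and continue.

The resulting path has the same trace as $\pi$. If the construction stops, the result is finite iff $\pi$ is. If it never stops, then $\pi$ has infinitely many non-inert steps, so both paths are infinite. Thus the paths match. By symmetry and Observation 1, $\equiv$ is good. ∎

This completes the proof of the main theorem.

## 6. Other formulations

For completeness, we derive the other forms in which the result is quoted. They are due to [5], building on [3].

### The logic on LTSs

A *consistent doubly labelled system* [3] is an LTS with state labels such that, over all transitions $s\xrightarrow{a}s'$:

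- (i) $a=\tau$ iff $L(s)=L(s')$;
- (ii) $L(s)$ and $a$ determine $L(s')$;
- (iii) $L(s)$ and $L(s')$ determine $a$.

It can be read as an LTS or, forgetting the actions, as a Kripke structure. On equally labelled states, the two readings give the same $\approx^\Delta$ and the same $\approx^\lambda$.

To see this, first take a colouring that respects labels. By (i) both readings have the same inert steps, and by (iii) the actions in a trace can be recovered from its colours. So it is good, or fully consistent, in one reading iff it is so in the other.

Next, any good or fully consistent colouring $C$ of the LTS remains so when replaced by $s\mapsto(C(s),L(s))$, which respects labels. By (i) the inert steps are unchanged, and by (ii) the first label and the actions determine all labels along a trace.

The translations $\eta$ of [5, Definition 4.5] map LTSs to consistent doubly labelled systems. By definition, $s\approx^\Delta t$ iff $\eta(s)$ and $\eta(t)$ have equal labels and are $\approx^\Delta$-related in the LTS reading, and likewise for $\approx^\lambda$. So Theorem B gives, for every such $\eta$:

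> *$s\approx^\Delta t$ iff $\eta(s)$ and $\eta(t)$ satisfy the same $\mathsf{CTL}^*_\infty$ formulas, iff they satisfy the same $\mathsf{CTL}_\infty$ formulas.*

### The logic without ∞

Let $\mathsf{CTL}^*_{-\mathsf X}$ be $\mathsf{CTL}^*_\infty$ without $\infty$. Adding a self-loop to each deadlock of a Kripke structure only repeats the last state of each finite maximal path. It changes neither complete traces nor, by induction, the truth of $\mathsf{CTL}^*_{-\mathsf X}$ formulas.

Afterwards the maximal paths are the infinite ones, so $\infty$ is equivalent to $\top$. Fully consistent colourings are now good: to match a finite path, extend it to an infinite one, match that, and truncate. By Theorem B, therefore, $\approx^\lambda$ is agreement on $\mathsf{CTL}^*_{-\mathsf X}$. Theorem A now reads:

> *Subject to FAP, $\approx^\Delta$ is the coarsest congruence for merge that relates only states satisfying the same $\mathsf{CTL}^*_{-\mathsf X}$ formulas under $\eta$.*

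### The deadlock extension

Extend a Kripke structure $K$ to $K^\delta$ by adding a state $s_\delta$ labelled with a fresh proposition $\delta$. Add transitions to $s_\delta$ from itself and from each deadlock. The maximal paths $\pi$ of $K$ correspond bijectively to the maximal paths $\hat\pi$ of $K^\delta$ that start in $K$. The suffixes of $\hat\pi$ are the images of those of $\pi$, followed, if $\pi$ is finite, by copies of the constant path at $s_\delta$.

This description of suffixes gives the inductive step for the following truth-preserving translations, adapted from [5, Definition 8.4]. Primes denote translated subformulas, and all other connectives are left unchanged.

- From $K$ to $K^\delta$: translate $\infty$ as $\mathsf G\neg\delta$, and $\psi_1\,\mathsf U\,\psi_2$ as $\psi_1'\,\mathsf U\,(\neg\delta\wedge\psi_2')$. The guard keeps the witnessing position inside $K$.
- From $K^\delta$ to $K$: translate $\delta$ as $\neg\top$, and $\psi_1\,\mathsf U\,\psi_2$ as $\psi_1'\,\mathsf U\,\psi_2'$. If the constant path satisfies $\psi_2$, add the disjunct $\neg\infty\wedge\mathsf G\psi_1'$, which accounts for a witness at $s_\delta$.

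So on the states of $K$, the logic $\mathsf{CTL}^*_\infty$ over $K$ and the logic $\mathsf{CTL}^*_{-\mathsf X}$ over $K^\delta$ are equally expressive. By Theorem B, both induce $\approx^\Delta$.
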